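# Cubic surfaces and automorphic forms over the integers

Claude

*Autonomous unpublished manuscript*

MSC: 11F55, 14J10, 13D02

## 1. Introduction

Marked cubic surfaces have a compact moduli space $X$, which is both a GIT compactification and the Baily–Borel compactification of a ball quotient $\mathcal B_4/\Gamma$ [ACT]. Allcock and Freitag [AF] constructed 270 automorphic forms of weight 3 for $\Gamma$ and showed that they embed $X$ in $P^9(\mathbb C)$ as the intersection of 270 cubics. These equations have integer coefficients, and [AF, §7] points to the possibility of working over other fields. Here we determine what becomes of their theorem over $\mathbb Z$.

Let $A$ be the ring of integral automorphic forms (Definition 2.1). We show that $A$ is generated by ten forms of weight 3 and one explicit form of weight 6, which cannot be omitted (5.1, 5.2). For every field $k$, the ring $A\otimes k$ is a normal Gorenstein domain whose $\operatorname{Proj}$ is the GIT moduli space of marked cubic surfaces over $k$ (5.1, 6.2). The forms of weight 3 give a map
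$$\beta:\mathcal X=\operatorname{Proj}A\longrightarrow P^9_{\mathbb Z}.$$
Over $\mathbb Z[1/2]$, so also in characteristics 3 and 5, this map is a closed embedding. The 270 cubics generate the homogeneous ideal of its image, and the Betti numbers are $1,30,81,81,30,1$ (6.1, 7.1, 7.2).

The prime 2 is a true exception, at exactly one point. The Fermat cubic surface in characteristic 2 has two inequivalent markings, and $\beta$ identifies them. Everywhere else on $\mathcal X$ it is an embedding (6.1). The ideal of the image over $\mathbb Z$ is minimally generated by thirty cubics and one quartic, and the quartic is needed only at this same point (8.1).

In characteristic 0 the subject is well understood. The map $\beta$ goes back to Coble [Co], as van Geemen [vG] showed; see also [Yo] and [CGL]. The structure of the complex graded ring, announced in [AF, §6], is treated by Freitag [Fr]. Elsenhans and Jahnel [EJ] computed its Hilbert series and regularity by machine. Ren, Sam and Sturmfels [RSS] found that thirty cubic binomials in Coble's covariants generate the ideal. Such results extend to all primes outside an unspecified finite set. In arbitrary characteristic, Hacking, Keel and Tevelev [HKT] proved that Naruki's compactification is smooth, by methods which do not concern the map to $P^9$.

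We take the embedding over $\mathbb C$ as known, but we do not use the known equations, and we make no further machine calculations. Our method is to study a hyperplane section consisting of nine Segre cubics. Its equations are governed by the homology of a sequence of two-dimensional cell complexes. One of these is the real projective plane and the others are simply connected, which explains the role of the prime 2.

## 2. Coble's covariants

Let $P_1,\dots,P_6$ be vectors with three indeterminate entries each. Write $(ijk)=\det(P_i,P_j,P_k)$, and let $d$ be the $6\times6$ determinant which vanishes when the six points lie on a conic. Normalizing the first four points and inverting $d$ and the $(ijk)$ gives an affine open subscheme $M\subset\mathbb A^4_{\mathbb Z}$. This is the fine moduli scheme of smooth marked cubic surfaces, and $G=W(E_6)$ acts on it by changing the marking.

The *covariants* are the $10+30$ polynomials, up to sign, obtained by permuting the indices in
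$$(123)(456)\,d\qquad\text{and}\qquad(134)(234)(356)(456)(512)(612).$$
Let $L$ be their $\mathbb Z$-span and $R$ the ring they generate, graded so that $R_1=L$. Put $S=\operatorname{Sym}L$. We use the following facts about the complex case.

**(I)** $X$ is the normalization of the GIT quotient of cubic surfaces in the function field of $M_{\mathbb C}$. Its boundary $X-M_{\mathbb C}$ consists of 36 irreducible divisors. It is smooth except at 40 points, where it is a cone over the Segre variety $(P^1)^3$. In particular it is Cohen–Macaulay. See [Na] and [AF, §7].

**(II)** $L$ has rank 10, and the covariants define a closed embedding of $X$ in $P^9(\mathbb C)$, which is the embedding of [AF]. See [vG] and [CGL, §5]. Thus $H^0(X,\mathcal O(n))$ is the space of automorphic forms of weight $3n$ for $\Gamma$.

**(III)** Substitute $P_i=(1,\tau_i,\tau_i^3-\kappa\tau_i^2)$ in the covariants and divide by $\prod_{i<j}(\tau_i-\tau_j)$. This embeds $R$ in the polynomial ring generated by the roots
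$$h_{ij}=\tau_i-\tau_j,\qquad h_{ijk}=\kappa-\tau_i-\tau_j-\tau_k,\qquad h=2\kappa-\textstyle\sum\tau_i$$
of $E_6$. The covariants become the products $\gamma_v$ of the nine positive roots in the 40 subsystems $v$ of type $3A_2$. The resulting action of $G$ on $R$ induces its action on $M$, and $L\otimes\mathbb C$ is irreducible. See [CGL, §§2–4].

Fix one covariant $\gamma$. All the ratios $\gamma_v/\gamma$ are units on $M$, so the next definition does not depend on this choice.

**2.1 Definition.** *An automorphic form $f$ of weight $3n$ is integral if $f/\gamma^n\in\mathcal O(M)$. The integral forms make up a $G$-stable graded ring $A\supset R$, in which weight $3n$ counts as degree $n$.*

We need coordinates adapted to $\gamma$. Let $\xi_a,\xi'_b,\xi''_c$, with $a,b,c\in\mathbb F_3$, be the weights of the standard representations of the three factors $A_2$. Each of the three triples has sum zero. Up to sign the roots of $E_6$ are
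$$\alpha_a=\xi_{a+1}-\xi_{a-1},\quad \alpha'_b=\xi'_{b+1}-\xi'_{b-1},\quad \alpha''_c=\xi''_{c+1}-\xi''_{c-1},\quad r_{abc}=\xi_a+\xi'_b+\xi''_c .$$
The forty covariants are
$$\gamma=\prod_a\alpha_a\alpha'_a\alpha''_a,\qquad T_{abc}=\alpha_a\alpha'_b\alpha''_c\prod_p r_p,\qquad Z_\pi=\prod_{p\in\pi}r_p .$$
In the second product $p$ runs over the six points of $\mathbb F_3^3$ which differ from $(a,b,c)$ in exactly one place. In the third, $\pi$ is one of the twelve planes $a\pm b\pm c=\text{const}$. We write $Z$ for the covariant of the plane $a+b+c=0$. The reflections in the roots of $\gamma$ generate a group $\mathfrak S_3^3$, which contains the translations of $\mathbb F_3^3$.

The following relations are Coble's, written in these coordinates.

**2.2 Lemma.** *The following hold, and remain true after translating or permuting the three indices:*
$$\gamma+T_{000}+T_{100}+T_{200}=0,\tag{2.1}$$
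$$Z_{p^\perp}T_pT_{-p}\ \text{ is the same for all }p\in\{\pm1\}^3,\tag{2.2}$$
$$T_{000}T_{111}T_{222}=\gamma\,Z_{a+b+c=1}\,Z_{a+b+c=2}.\tag{2.3}$$

*Proof.* In (2.2) and (2.3) one compares factors. For (2.1), put $\rho_a=r_{a00}$ and let $e_i$ be the elementary symmetric functions of the $\rho_a$. Then
$$T_{a00}=\alpha'_0\alpha''_0\,(\rho_{a+1}-\rho_{a-1})\rho_{a+1}\rho_{a-1}\,\psi(\rho_a),$$
where
$$\psi(\rho)=\prod_{b\ne0}(\rho+\xi'_b-\xi'_0)(\rho+\xi''_b-\xi''_0)=\rho^4-e_1\rho^3+\dots+\alpha'_1\alpha'_2\alpha''_1\alpha''_2 .$$
For $m=0,\dots,4$, the sum $\sum_a(\rho_{a+1}-\rho_{a-1})\rho_{a+1}\rho_{a-1}\rho_a^m$ equals $-\alpha_0\alpha_1\alpha_2$ times $1,0,0,e_3,e_1e_3$ respectively. The contributions of $\rho^4$ and $\rho^3$ cancel, and the constant term contributes $-\gamma$. ∎

Let $U$ be the abelian group generated by $u_0,u_1,u_2$ with $u_0+u_1+u_2=0$. Let $L_0$ be the span of $\gamma$ and the $T_p$.

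**2.3 Lemma.** *We have $L/\mathbb Z\gamma=U^{\otimes3}\oplus\mathbb Z Z$, with $T_{abc}=u_a\otimes u_b\otimes u_c$. Every $Z_\pi$ is congruent to $Z$ modulo $L_0$.*

*Proof.* Since $G$ is transitive on the subsystems, any two of them which share a root occur together in a $G$-translate of one of the relations (2.1). The four subsystems in such a relation have two positive roots in common. Apply this to two nonparallel planes $\pi,\pi'$. Two points of $\mathbb F_3^3$ lie on at most two of the twelve planes, so the other two terms of the relation lie in $L_0$. Hence $Z_\pi\equiv\pm Z_{\pi'}$ modulo $L_0$. It follows that $\gamma$, $Z$ and the eight $T_{abc}$ with $abc\neq0$ span $L$. By (II) they are a basis.

The group $\mathfrak S_3^3$ acts on $L/L_0\cong\mathbb Z$ by a character. By the symmetry between the three indices, this has the same value on all nine reflections. The product of the reflections in $\alpha_0,\alpha_0',\alpha_0''$ fixes $Z$, so the character is trivial. Finally, $\mathfrak S_3^3$ permutes the $Z_\pi$ transitively and without signs. ∎

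## 3. The boundary

Let $\Sigma$ be the graded ring of $\mathrm{SL}_2$-invariant integral polynomials in six binary vectors, of equal degree in each. By Kempe's theorem, which holds over $\mathbb Z$ and over every field, it is generated by the fifteen products $[ij][kl][mn]$ of determinants [HMSV]. These span a lattice of rank 5, and the only relation is the Segre cubic.

Put the $P_i$ on a conic by the Veronese map. The ten covariants containing $d$ vanish. The other thirty become $\pm[ij][kl][mn]$ times the common factor $\prod_{i<j}[ij]$. Removing this factor gives a surjection $R\to\Sigma$.

**3.1 Lemma.** *The $G$-translates of this surjection are 36 quotients $\Sigma_\alpha$ of $R$, indexed by the roots $\pm\alpha$. Put $D_\alpha=\operatorname{Proj}\Sigma_\alpha$.*

*(a) The $D_{\alpha,\mathbb C}$ are the boundary divisors of $X$. The divisor of $\gamma_v$ is the sum of the nine with $\alpha\in v$.*

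*(b) Let $w_{bc}$ be the image of $T_{1bc}$ in $\Sigma_{\alpha_0}$. Then*
$$\Sigma_{\alpha_0}=\mathbb Z[Z,w_{11},w_{12},w_{21},w_{22}]\big/\big(Z(w_{11}w_{22}-w_{12}w_{21})+\text{a cubic in }w\big).$$
*The relation vanishes on each of the six planes $w_{b1}=w_{b2}=0$ and $w_{1c}=w_{2c}=0$, where $b,c\in\mathbb F_3$.*

*Proof.* The threefold $\operatorname{Proj}\Sigma_{\mathbb C}\subset X$ lies in the boundary, and $\gamma_v$ vanishes on it exactly when $h\in v$. The intersection of these ten subsystems is $\{\pm h\}$. So the threefold has at least 36 translates, and by (I) it has exactly 36. The covariant $(123)(456)d$ vanishes simply along the hypersurface $d=0$ of $(P^2)^6$, which dominates $D_{h,\mathbb C}$. Hence it vanishes simply along $D_{h,\mathbb C}$. This proves (a).

In $\Sigma_{\alpha_0}$ we have $\gamma=T_{0bc}=0$ and $T_{2bc}=-w_{bc}$. So the five displayed generators span the part of degree one, and are therefore a basis of it. Relation (2.2) gives $Z_\pi w_{11}w_{22}=Z_{\pi'}w_{12}w_{21}$ for two planes $\pi,\pi'$. By 2.3 this has the stated shape. It is primitive, so it is the Segre cubic up to sign. It visibly vanishes on four of the six planes, and translations give the other two. ∎

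## 4. A hyperplane section

Put $\bar S=S/\gamma S=\operatorname{Sym}(U\otimes U\otimes U)[Z]$. We obtain quotients of $\bar S$ by replacing some of the factors $U$ by quotients $U/u_a\cong\mathbb Z$.

Replacing one factor gives nine polynomial rings in five variables. By 3.1(b), the rings $\Sigma_\alpha$ for the roots of $\gamma$ are hypersurface quotients of these. Let $C^0$ be the sum of these nine $\Sigma_\alpha$. Replacing two factors gives 27 polynomial rings in three variables, with sum $C^1$. Replacing all three gives 27 polynomial rings in two variables, with sum $C^2$. By 3.1(b) the quotient maps, with the usual alternating signs, form a complex of graded $\bar S$-modules
$$\bar S\longrightarrow C^0\longrightarrow C^1\longrightarrow C^2 .\tag{4.1}$$
Let $B$ be the kernel of $C^0\to C^1$, and let $N$ be the cokernel of $C^1\to C^2$.

**4.1 Proposition.** *The complex (4.1) is exact at $C^1$. Its homology at $C^0$ is a single group $\mathbb Z/2$, in degree 2. The module $N$ is free over $\mathbb Z[Z]$, on eight generators of degree 0 and one of degree 1.*

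*Proof.* Filter the complex by the degree in $Z$. The associated graded ring of $\Sigma_{\alpha_0}$ is $\mathbb Z[Z,w]/(Z\det w)$. Consider the graded piece of (4.1) of degree $j$ in $Z$ and degree $m$ in the other variables.

*Suppose that $j\ge1$ or $m\le1$.* The part of degree $m$ of $\mathbb Z[w]/(\det w)$ is $\operatorname{Sym}^mU\otimes\operatorname{Sym}^mU$. So the first map factors through the surjection $\operatorname{Sym}^m(U^{\otimes3})\to(\operatorname{Sym}^mU)^{\otimes3}$, after which the complex becomes the third tensor power of
$$\operatorname{Sym}^mU\longrightarrow\bigoplus_a\operatorname{Sym}^m(U/u_a)=\mathbb Z^3 .$$
For $m=0$ and $m=1$ this map is injective, with cokernel $\mathbb Z^2$ and $\mathbb Z$ respectively. For $m\geq2$ it is onto, as the elements $u_au_{a+1}^{m-1}$ show. By the Künneth formula our piece is exact at $C^0$ and $C^1$. Its cokernel at $C^2$ is $\mathbb Z^8$ for $m=0$, is $\mathbb Z$ for $m=1$, and is zero for $m\ge2$. For $m\le1$ its first map is injective.

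*Suppose that $j=0$ and $m\ge2$.* The piece is now the complex of $\mathfrak S_m$-coinvariants of the third tensor power of
$$U^{\otimes m}\longrightarrow\bigoplus_a(U/u_a)^{\otimes m}=\mathbb Z^3 .\tag{4.2}$$
In the basis $u_1,-u_2$ of $U$, the three quotient maps are $(1,0)$, $(0,1)$ and $(1,1)$. The induced basis of $U^{\otimes m}$ is indexed by the subsets of $\{1,\dots,m\}$. The empty set and the full set, together with their images, split off as two acyclic summands of (4.2), compatibly with $\mathfrak S_m$. What remains is the augmentation $\mathbb Z\Omega\to\mathbb Z$, where $\Omega$ is the set of nonempty proper subsets.

The third tensor power of this augmentation is the augmented chain complex of the join $J=\Omega*\Omega*\Omega$. The stabilizer of a cell of $J$ fixes it pointwise. So the coinvariants form the augmented chain complex of $J/\mathfrak S_m$, and the homology groups of our piece at $C^0,C^1,C^2$ are
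$$H_1(J/\mathfrak S_m),\qquad\tilde H_0(J/\mathfrak S_m)=0,\qquad 0 .$$

A join of three nonempty sets is simply connected. Hence $\pi_1(J/\mathfrak S_m)$ is the quotient of $\mathfrak S_m$ by the subgroup generated by the elements having a fixed point [Ar]. For $m\ge3$ the transposition $(ij)$ fixes the vertex $\{i,j\}$, so $J/\mathfrak S_m$ is simply connected. For $m=2$, $J$ is the boundary of an octahedron with the antipodal action. The quotient is the real projective plane, and $H_1=\mathbb Z/2$.

The long exact sequences of the filtration now give the first two assertions. They also show that the graded pieces of $N$ are the cokernels found above. Multiplication by $Z$ maps the cokernel for $(j,m)$ isomorphically to the one for $(j+1,m)$, which gives the last assertion. ∎

**4.2 Corollary.** *For every field $k$, the ring $B_k=B\otimes k$ embeds in $C^0_k$. It is Cohen–Macaulay of dimension 4, with Hilbert series*
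$$\frac{1+5t+15t^2+5t^3+t^4}{(1-t)^4}.$$

*Proof.* The exact sequence $0\to B\to C^0\to C^1\to C^2\to N\to0$ consists of free abelian groups, so it stays exact over $k$. The last four modules then have depths $4,3,2,1$, so $B_k$ has depth 4. Its Hilbert series is
$$\frac{9(1+t+t^2)}{(1-t)^4}-\frac{27}{(1-t)^3}+\frac{27}{(1-t)^2}-\frac{8+t}{1-t},$$
which simplifies to the stated one. ∎

## 5. The ring of integral forms

The Fermat cubic surface in characteristic 2 has all its lines defined over $\mathbb F_4$, so $M(\mathbb F_4)$ is not empty. For any point of $M(\mathbb F_4)$, the last two of the six points must be $(1,\omega,\omega^2)$ and $(1,\omega^2,\omega)$ in some order, where $\omega^2+\omega+1=0$. Thus $M(\mathbb F_4)$ consists of two conjugate points, the two classes of markings of the Fermat surface (compare [DD]). They form a closed point $\Phi\in M$ with residue field $\mathbb F_4$. The *value* of $f\in A_n$ at $\Phi$ means $(f/\gamma^n)(\Phi)$.

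The simple subgroup $G^+$ of index 2 in $G$ fixes both points of $M(\mathbb F_4)$. So $g\mapsto(g\gamma/\gamma)(\Phi)$ is a character of $G^+$, and hence is trivial. Since $G^+$ is transitive on the subsystems, every covariant has value 1 at $\Phi$.

**5.1 Theorem.** *(a) We have $A/\gamma A=B$. For every field $k$, the ring $A_k=A\otimes k$ is a Gorenstein domain with Hilbert series*
$$\frac{1+5t+15t^2+5t^3+t^4}{(1-t)^5}.$$

*(b) An integral form lies in $R$ if and only if its value at $\Phi$ lies in $\mathbb F_2$. The index of $R_n$ in $A_n$ is 1 for $n\le1$ and 2 for $n\geq2$. For any $y\in A_2-R_2$ we have $A=R+\mathbb Z[\gamma]y$.*

*Proof.* We first work over $\mathbb C$. The hyperplane section $Y=X\cap\{\gamma=0\}$ is Cohen–Macaulay by (I) and generically reduced by 3.1(a). So it is the reduced union of the nine Segre cubics. By 4.1 its homogeneous coordinate ring is $B_{\mathbb C}$, and by 4.2 this equals $\bigoplus_nH^0(Y,\mathcal O(n))$. In the exact sequence
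$$0\to H^0(X,\mathcal O(n-1))\xrightarrow{\ \gamma\ }H^0(X,\mathcal O(n))\to H^0(Y,\mathcal O(n)),$$
the subspace $R_n\otimes\mathbb C$ of the middle term therefore maps onto the last term. By induction $R_{\mathbb C}$ is the ring of all automorphic forms, and $R_{\mathbb C}/\gamma R_{\mathbb C}=B_{\mathbb C}$.

The polynomials $(ijk)$ and $d$ are primitive, so Gauss's lemma now gives
$$A=R_{\mathbb Q}\cap\mathbb Z[P_1,\dots,P_6].$$
Hence $A_k$ embeds in $k[P_1,\dots,P_6]$ and is a domain. Gauss's lemma also shows that $A\cap\gamma R_{\mathbb Q}=\gamma A$, and that restriction to the conic maps $A$ into $\Sigma$. As $A$ is $G$-stable, it maps into every $\Sigma_\alpha$. Since $A/R$ is torsion and $C^1$ is torsion free, the image of $A$ in $C^0$ lies in $B$. We obtain
$$\operatorname{im}\bar S\subset A/\gamma A\subset B .$$
By 4.1, $A/(R+\gamma A)$ has order at most 2 and is concentrated in degree 2. So $A/R$ is generated over $\mathbb Z[\gamma]$ by the class of one element $y$ of degree 2, and $2y\in R$.

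Let $\Pi$ be the product of all forty covariants. It vanishes on the whole boundary of the normal variety $X$, so
$$\mathcal O(M)=A[1/\Pi]_0 .\tag{5.1}$$
A coordinate function of $M$ has value $\omega$ at $\Phi$, and by (5.1) so does some integral form. All elements of $R$ have values in $\mathbb F_2$. Therefore $y$ has a value outside $\mathbb F_2$, and so does each $\gamma^my$. This proves (b), and shows that $A/\gamma A=B$.

Since $\gamma$ is not a zero divisor in $A_k$, Corollary 4.2 shows that $A_k$ is Cohen–Macaulay with the stated Hilbert series $H(t)$. This satisfies $H(1/t)=-tH(t)$. A graded Cohen–Macaulay domain with such a symmetry is Gorenstein [St, Theorem 4.4]. ∎

The extra generator can be written down. Let $z$ be the sum of the $Z_\pi$ over the three planes $a+b+c=\text{const}$.

**5.2 Proposition.** *One can take*
$$y=\frac1{16}\Big(\sum_v\gamma_v^2+4(\gamma+z)^2\Big).$$

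*Proof.* Give $L\otimes\mathbb R$ the invariant inner product with $(\gamma,\gamma)=3$. Then $(\gamma,T_p)=-1$ by (2.1). Also $(\gamma,Z_\pi)=0$, because the inversion of $\mathbb F_3^3$ in a point of $\pi$ fixes $Z_\pi$ and negates $\gamma$. So covariants with no common root are orthogonal, and $(z,z)=9$. Since $\sum_v(\gamma_v,\gamma)^2=36$, Schur's lemma shows that $\sum_v\gamma_v^2\in S_2$ is 12 times the dual quadratic form.

Over the local ring $\mathbb Z_{(2)}$ there is an orthogonal decomposition
$$L\otimes\mathbb Z_{(2)}=\langle\gamma\rangle\oplus\langle z\rangle\oplus E,$$
where $E\cong U^{\otimes3}\otimes\mathbb Z_{(2)}$ is spanned by the $T_p+\gamma/3$. These have norm $8/3$. By $\mathfrak S_3^3$-invariance, the form on $E$ is one third of the tensor cube of the $A_2$ form, so it is even and unimodular. Hence $\frac14\sum\gamma_v^2=\gamma^2+z^2/3+2q$, with $q\in\operatorname{Sym}^2E$ nondegenerate modulo 2. Thus
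$$Q:=2y=\gamma^2+\gamma z+\tfrac23z^2+q$$
is integral at 2, and therefore lies in $S_2$. We also note that
$$E/2E\ \text{ is not }G\text{-stable in }L/2L.\tag{5.2}$$
Otherwise its orthogonal complement $\langle\gamma,z\rangle$ would be stable, whereas the orbit of $\gamma$ spans $L$.

By 5.1, $S_2$ has index 2 in $A_2$. So there is a unique nonzero quadric $\bar Q\in S_2/2S_2$ which vanishes in $A/2A$, and we must show that it is the reduction of $Q$. It is $G$-invariant, and invariance under translations gives
$$\bar Q=a\gamma^2+b\gamma z+cz^2+\bar q,\qquad \bar q\in\operatorname{Sym}^2(E/2E).$$
Here $\bar q\ne0$, because $A\otimes\overline{\mathbb F}_2$ is a domain. The module $E/2E$ is absolutely irreducible under $\mathfrak S_3^3=\mathrm{SL}_2(\mathbb F_2)^3$. So it has only one nonzero invariant quadric, and $\bar q=q$.

Evaluation at the point of $D_{\alpha_0}$ where $L_0$ vanishes gives $c=0$. Evaluation at $\Phi$, where $\gamma=z=1$ and $E$ vanishes, gives $a=b$. If $a=b=0$, then $q$ would be $G$-invariant modulo 2, contradicting (5.2). So $a=b=1$. ∎

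## 6. The integral model

Put $\mathcal X=\operatorname{Proj}A$. By (5.1) it contains $M$ as the open set $\Pi\neq0$. By 5.1(b) the lattice $A_1=L$ defines a finite morphism $\beta:\mathcal X\to P^9_{\mathbb Z}=\operatorname{Proj}S$. Let $\varphi\in P^9(\mathbb F_2)$ be the point where all covariants equal 1, and let $\mathfrak p\subset S$ be its ideal.

**6.1 Theorem.** *The morphism $\beta$ is a closed embedding over $P^9_{\mathbb Z}-\{\varphi\}$. Its set-theoretic fibre over $\varphi$ is $\{\Phi\}$. So it identifies the two marked Fermat surfaces in characteristic 2, and no other pair of geometric points.*

*Proof.* By 5.1(b), $A/R\cong(S/\mathfrak p)(-2)$, which gives the first claim. Moreover the ideal of $\Phi$ in $A$ is contained in $R$, where it is the image of $\mathfrak p$. This gives the second. ∎

**6.2 Theorem.** *Let $k$ be an algebraically closed field.*

*(a) The variety $\mathcal X_k$ is smooth except at 40 points, where its tangent cone is the cone over the Segre variety $(P^1)^3$. The ring $A_k$ is normal.*

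*(b) The quotient $\mathcal X/G$ is the GIT quotient of cubic surfaces over $\mathbb Z$, and $\mathcal X$ is its normalization in the function field of $M$. Likewise $\mathcal X_k$ is the normalization of the GIT quotient over $k$ in the function field of $M_k$.*

*Proof.* By 4.2 and 5.1(a), the divisor $\gamma_v=0$ in $\mathcal X_k$ is the reduced union of the nine $D_{\alpha,k}$ with $\alpha\in v$. So up to symmetry, a point $x$ outside $M_k$ lies on $D_{h,k}$, the moduli space of six points on a line.

Suppose that no three of these points coincide. Then $D_{h,k}$ is smooth at $x$. Divide the six points into two triples, each consisting of distinct points, and let $v\ni h$ be the corresponding subsystem. Any other root of $v$ is, up to sign, $h_{ij}$ or $h_{ijl}$, where $\{i,j,l\}$ is one of the triples. Complete $[ij]$ to a product of three brackets which is nonzero at $x$. One of the two covariants restricting to this product has the factor $(ijl)$. It vanishes on $D_{h_{ij}}$ and $D_{h_{ijl}}$, but not at $x$. So near $x$ the Cartier divisor $\gamma_v=0$ is just $D_{h,k}$, and $\mathcal X_k$ is smooth at $x$.

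Otherwise $x$ is represented by two triple points. Let $v\ni h$ be the subsystem for this division into triples. Every covariant sharing a root with $v$ vanishes at $x$. By symmetry we may take $\gamma_v=\gamma$, so that $x$ is the point where $L_0$ vanishes. By 6.1 the maximal ideal $\mathfrak m$ at $x$ is generated by $L_0/Z$, and by (2.3) we have $\gamma/Z\in\mathfrak m^3$. By (2.2) the tangent cone satisfies
$$T_{abc}T_{a'b'c'}=T_{abc'}T_{a'b'c}\qquad(a\ne a',\ b\ne b',\ c\ne c'),$$
and the same with the three indices permuted. The tensors $u_a\otimes u_{a'}$ with $a\ne a'$ span $U\otimes U$, so these equations hold for all indices. They define the cone over $(P^1)^3$, which is integral of dimension 4 and therefore equals the tangent cone. The only covariant vanishing to order greater than one at $x$ is $\gamma_v$, so the forty subsystems give distinct points. Serre's criterion now shows that $A_k$ is normal, and hence so is $\mathcal X$.

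For (b), let $\mathcal J$ be the ring of $\mathrm{SL}_4$-invariants of cubic forms over $\mathbb Z$, and let $\Delta\in\mathcal J$ be the primitive discriminant. Smooth marked cubics in $P^3$ form a $G$-torsor over the locus $\Delta\ne0$ and a $\mathrm{PGL}_4$-torsor over $M$. So $\mathcal O(M)^G=\mathcal J[1/\Delta]_0$.

Choose a power $\Delta'$ of $\Delta$ defining a Cartier divisor on the complex GIT quotient. Its pullback to $X$ is $e$ times the boundary, and we may suppose $e$ even. The product $\chi$ of all 36 roots is $\gamma$ times three parallel $Z_\pi$. So it lies in $A_4$, and its divisor is the boundary. By (I) and Gauss's lemma, division by $\Delta'^m$ and by $\chi^{em}$ identifies $\mathcal J_{m\deg\Delta'}$ and $A^G_{4em}$ with the same set. This is the set of functions in $\mathcal O(M)^G$ having poles of order at most $em$ along the boundary of $X$. Thus $\operatorname{Proj}\mathcal J=\mathcal X/G$.

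Finally, the GIT quotient over $k$ is finite over $(\operatorname{Proj}\mathcal J)_k$ by geometric reductivity [Se]. Both therefore have the same normalization in the function field of $M_k$, and by (a) this is $\mathcal X_k$. ∎

## 7. The cubic relations

**7.1 Theorem.** *(a) Over $S'=S[1/2]$ the ring $A[1/2]$ has a graded free resolution*
$$0\to S'(-9)\to S'(-6)^{30}\to S'(-5)^{81}\to S'(-4)^{81}\to S'(-3)^{30}\to S' ,$$
*which gives the minimal resolution over every field of characteristic different from 2.*

*(b) Over $\mathbb Z$, the relations between a basis of $L$ and $y$ are generated by $2y-Q$, thirty relations of degree 3, and one relation of degree 4.*

*Proof.* We adapt the usual argument for extremal Gorenstein rings [Sch]. Let $k$ be any field, and let $b_{ij}$ be the graded Betti numbers of $A_k$ over $S_k$. By 5.1(a) the canonical module is $A_k(-1)$, so $b_{ij}=b_{5-i,\,9-j}$.

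Since $A_1=L$, the only nonzero $b_{ij}$ with $j\le i$ is $b_{00}=1$, and $b_{01}=0$. By 5.1(b), $b_{02}=b_{12}=\delta$, where $\delta=1$ in characteristic 2 and $\delta=0$ otherwise. A single relation has no syzygies, so $b_{i,i+1}=0$ for $i\ge2$. By symmetry, the only nonzero $b_{ij}$ with $j\ge i+3$ are $b_{59}=1$ and possibly $b_{47}=\delta$. The remaining numbers $b_{i,i+2}$ are read off from
$$(1-t)^5(1+5t+15t^2+5t^3+t^4)=1-30t^3+81t^4-81t^5+30t^6-t^9 .$$
They are $\delta,30,81,81,30,\delta$.

All syzygy modules of $A[1/2]$ are flat over $\mathbb Z[1/2]$. Inductively, each is generated in its lowest degree, because this holds modulo every odd prime. This proves (a).

In the same way, the kernel $K$ of $S\oplus Sy\to A$ is generated in degrees at most 3, since this holds modulo every prime. We have $K_2=\mathbb Z(2y-Q)$, and $K_3/LK_2$ is free of rank $230-190-10=30$. Adding the relation which expresses $y^2$ in $S\oplus Sy$ gives (b). ∎

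We now show that the particular forms and cubics of Allcock and Freitag suffice at every odd prime.

**7.2 Theorem.** *After multiplication by a common constant, the 270 forms of [AF] span the sublattice $L'\subset L$ of index 2 consisting of the forms which vanish at $\Phi$. The 270 cubics of [AF, Lemma 6.3] generate the homogeneous ideal of $\mathcal X$ in $P^9$ over $\mathbb Z[1/2]$, and hence over every field of characteristic different from 2.*

We recall what is needed from [AF, §§3, 4, 6]. The group $\mathrm O(5,3)=G\times\{\pm1\}$ acts on a quadratic space $\mathbb F_3^5$ having an orthonormal basis. It also acts on $L\otimes\mathbb C$, with $-1$ acting as $-1$. Vectors of norm $1$ are called long and those of norm $-1$ short. Write $\sigma_a$ for the reflection in $a$. The short reflections are the reflections of $G$. There is no sign twist between this action and that of (III), since in both the forms negated by a reflection vanish on its mirror.

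A signed cross is an orthogonal basis of one long and four short vectors, up to order and an even number of sign changes. Its form is, up to a scalar, the only one negated by the five reflections. These 270 forms make up one orbit. The six belonging to a long vector $a$ form a regular hexagon $H_a$, which spans the $(-1)$-eigenspace of $\sigma_a$. A short vector orthogonal to $a$ lies in exactly one of the three crosses of $a$, and its reflection acts on this plane as the reflection negating that diameter of $H_a$.

Each triple of orthogonal long vectors $a_1,a_2,a_3$ gives a cubic
$$F_1F_2F_3-F_1'F_2'F_3',\qquad F_i,F_i'\in H_{a_i}.\tag{7.1}$$
Here $F_i$ and $F_i'$ are *adjacent* vertices. Indeed, by the proof of [AF, 6.3], they are distinct and have the same nonzero value at a certain cusp. Each of the 270 forms takes there that value, its negative, or zero. So $F_i+F_i'$ is not a vertex.

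**7.3 Lemma.** *Let $a$ and $b$ be long vectors with $b\ne\pm a$. If they are orthogonal, then $\sigma_a$ fixes $H_b$ pointwise. Otherwise $1-\sigma_a$ maps $H_b$ isometrically onto $H_a$.*

*Proof.* Let $e_1,\dots,e_5$ be an orthonormal basis. In the first case take $b=e_1$ and $a=e_2$. The crosses of $b$ are $\{e_1,\,e_2\pm e_i,\,e_j\pm e_l\}$ with $\{i,j,l\}=\{3,4,5\}$. The reflection $\sigma_a$ permutes each of them with two sign changes.

In the second case take $a=e_1$ and $b=e_1+e_2+e_3+e_4$. The reflections in $e_2-e_3$, $e_3-e_4$ and $e_4-e_2$ commute with $\sigma_a$. They act on each of the two hexagons as the Weyl group of $A_2$. So on the plane of $H_b$, the map $1-\sigma_a$ is $c$ times an isometry carrying $H_b$ to $H_a$, for some $c\ge0$.

Since $(1-\sigma_a)/2$ is an orthogonal projection, both principal angles $\theta$ between the two planes satisfy $\cos\theta=c/2$. The product $\sigma_a\sigma_b$ rotates through $2\theta$ and has order 3. So $\theta$ is $0$ or $\pi/3$. The hexagons are distinct, since different crosses give different divisors [AF, 4.6]. Hence $\theta=\pi/3$ and $c=1$. ∎

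*Proof of Theorem 7.2.* The roots $\alpha_0,\alpha'_0,\alpha_0'',r_{000}$ are orthogonal. If $\sigma$ is the reflection in the last, then $\gamma-\sigma\gamma=\gamma\pm T_{000}$ is negated by all four reflections, and so by minus their product. It is therefore the form of a cross (compare [CGL]), and we scale the 270 forms to be its orbit.

Modulo their span $L'$, covariants sharing a root agree up to sign. So any one covariant generates $L/L'$. The reflection $\sigma$ negates some covariant and fixes the class of $\gamma$, so $L/L'$ has order at most 2. All 270 forms vanish at $\Phi$, which proves the first claim.

By 7.1(a), it remains to show that the cubics span a space of dimension at least 30 over an algebraically closed field $k$ of odd characteristic. Fix an orthonormal basis $e_1,\dots,e_5$. By 7.3 the five projections $(1-\sigma_{e_i})/2$ have sum 1, and they map $L[1/2]$ into the $\mathbb Z[1/2]$-spans of the $H_{e_i}$. Thus
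$$L_k=W_1\oplus\dots\oplus W_5,$$
where $W_i$ is the plane spanned by $H_{e_i}$.

We make one observation. Suppose that $f_j,f_j'$, for $j=1,2,3$, are adjacent vertices of hexagons chosen among the $H_{e_i}$, with repetitions allowed. Then
$$f_1f_2f_3-f_1'f_2'f_3'\neq0\quad\text{in }\operatorname{Sym}^3L_k .\tag{7.2}$$
To see this, identify each $H_{e_i}$ with the units of $\mathbb Z[\omega]$, and choose a ring homomorphism $\mathbb Z[\omega]\to k$. This defines a linear form on $L_k$, at which the cubic takes the value of a unit times $1+\omega^m$ for some $m$. This is nonzero in odd characteristic.

The span of the cubics is stable under the group $(\mathbb Z/2)^5$ generated by the $\sigma_{e_i}$, so it is the sum of its isotypic parts. The triples $e_i,e_j,e_l$ give nonzero elements in the ten parts $W_iW_jW_l$. By symmetry it suffices to find four independent elements in the part
$$\operatorname{Sym}^3W_5\ \oplus\ \bigoplus_{i=1}^4W_5\operatorname{Sym}^2W_i,\tag{7.3}$$
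since there are five such parts and $10+5\cdot4=30$.

Consider the orthogonal long vectors $b_j=\sum_{i\le4}\varepsilon_{ji}e_i$, for $j=0,\dots,3$, whose sign vectors $\varepsilon_j$ are
$$(+,+,+,+),\quad(+,+,-,-),\quad(+,-,+,-),\quad(+,-,-,+).$$
By 7.3, the map $f\mapsto f^{(i)}=(1-\sigma_{e_i})f$ identifies $H_{b_0}$ with $H_{e_i}$ for $i\le4$. The vertices of $H_{b_j}$ are the sums $\frac12\sum_i\varepsilon_{ji}f^{(i)}$.

For $j=1,2,3$, project the cubic of the triple $e_5,b_0,b_j$ to (7.3). Its component in $\operatorname{Sym}^3W_5$ is zero. Under our identifications, its component in $W_5\operatorname{Sym}^2W_i$ is $\varepsilon_{ji}\psi_j$, where $\psi_j$ does not depend on $i$ and is nonzero by (7.2). The three vectors $\varepsilon_j$ are independent, so these three projections are independent.

The cubic of $b_1,b_2,b_3$ has a nonzero component in $\operatorname{Sym}^3W_1$, again by (7.2). Exchanging $e_1$ and $e_5$ gives the fourth element. ∎

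## 8. The prime 2

The 270 cubics cannot suffice at 2, since they involve only forms vanishing at $\varphi$. We finish by finding the ideal $I=\ker(S\to A)$ of the image of $\beta$ over $\mathbb Z$. By 5.1 we have $I_2=0$, and $I_3$ has rank 30. Let $I'$ be the ideal generated by $I_3$.

**8.1 Theorem.** *The ideal $I$ is minimally generated by thirty cubics and one quartic, and $\mathfrak pI\subset I'$. Thus the thirty cubics define the image of $\beta$ as a set in every characteristic, and as a scheme over $\mathbb Z$ away from $\varphi$.*

*Proof.* For $\ell\in L'$ choose $c(\ell)\in S_3$ representing $\ell y\in R$, and put
$$m(\ell,\ell')=\ell\,c(\ell')-\ell'c(\ell)\in(I/I')_4 .$$
This does not depend on the choices, and it is unchanged when $y$ is altered by an element of $S_2$. So $m$ is bilinear, alternating and $G$-equivariant. It vanishes on $2L\times L'$, because one can take $c(2\lambda)=\lambda Q$ and $2c(\ell')-\ell'Q\in I_3$.

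The ideal $\mathfrak p$ is generated by a regular sequence $2,\ell_1,\dots,\ell_9$. The module $K$ in the proof of 7.1 is generated by $I_3$, $2y-Q$ and the $\ell_iy-c(\ell_i)$. An element of $I$ is a combination of these in which $y$ cancels, and all syzygies of a regular sequence are Koszul syzygies. Hence the values of $m$ generate $I/I'$. In particular $2I\subset I'$.

We may therefore extend scalars to $\mathbb Z_{(2)}[\omega]$, with residue field $\mathbb F_4$. Then $m$ is defined on the exterior square of
$$(L'/2L)\otimes\mathbb F_4=\langle x\rangle\oplus\bar E,\qquad x=\gamma+z,\quad\bar E=E\otimes\mathbb F_4 .$$
We may also compute $(I/I')_4$ modulo $\gamma$, since $I\cap\gamma S=\gamma I$. Multiplication by $\gamma$ is injective on $A/R$, so $R/\gamma R$ embeds in $B$. Thus $I$ modulo $\gamma$ consists of all polynomials vanishing on the nine Segre cubics.

Use the basis $f_0=\sum\omega^au_a$, $f_1=-\sum\omega^{-a}u_a$ of $U$. In $U/u_a$ we have $f_1=\omega^af_0$. Let $s_\epsilon$, for $\epsilon\in\{0,1\}^3$, be the resulting basis of $E$, regarded as a $2\times2\times2$ array. On each of the nine Segre cubics, one slice of the array is $\omega^a$ times the parallel slice. The $s_\epsilon$ are eigenvectors of the translations. Their characters, which we call *weights*, are the eight vectors $(\pm1,\pm1,\pm1)\in\mathbb F_3^3$.

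Let $\bar\epsilon$ be the vertex of the cube opposite to $\epsilon$, and put
$$d_i=s_{i11}s_{i00}-s_{i10}s_{i01},\qquad q'=\sum_{\{\epsilon,\bar\epsilon\}}s_\epsilon s_{\bar\epsilon},\qquad c_\epsilon=s_\epsilon^2s_{\bar\epsilon}+\prod_{\eta\text{ adjacent to }\epsilon}s_\eta .$$
Substitution shows that the cubics
$$s_{1jl}\,d_1-s_{0jl}\,d_0,\qquad s_\epsilon q'-2c_\epsilon\tag{8.1}$$
vanish on all nine components. There are twelve cubics of the first kind, counting those obtained by permuting the three directions.

Substitution also shows that $q'$ is divisible by 2 on each component. So $q'/2$ lies in $B$. It does not come from $\bar S_2$, since $\bar S_2$ embeds in $B$ and $q'$ is primitive. After altering $y$ by a unit and a quadric, we may therefore assume that $y=q'/2$ and $c(s_\epsilon)=c_\epsilon$ modulo $\gamma$.

The cubics of the first kind show that $d_1(s_{1jl}s_{0j'l'}-s_{1j'l'}s_{0jl})\in I'$. Direct expansion gives
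$$
\begin{aligned}
s_{111}c_{100}-s_{100}c_{111}&=d_1(s_{100}s_{011}-s_{111}s_{000}),\\
s_{111}c_{110}-s_{110}c_{111}&\equiv d_1(s_{111}s_{010}-s_{110}s_{011})+s_{110}(s_{111}q'-2c_{111})\pmod 2,\\
s_{111}c_{000}-s_{000}c_{111}&=s_{111}s_{100}s_{010}s_{001}-s_{000}s_{011}s_{101}s_{110}=:g .
\end{aligned}
$$
In the second line the two sides differ by an element of $2I\subset I'$, because $B$ is torsion free. By the symmetries of the cube, $m(s_\epsilon,s_\eta)$ is $g$ if $\eta=\bar\epsilon$, and is zero otherwise.

So the kernel of $m$ contains a hyperplane of $\bigwedge^2\bar E$. If the kernel were contained in $\bigwedge^2\bar E$, then $\bar E$ would be the smallest subspace whose exterior square contains it. It would then be $G$-stable, contrary to (5.2). The eight weights of the $x\wedge s_\epsilon$ are distinct and do not occur in $\bigwedge^2\bar E$. So the kernel contains one $x\wedge s_\epsilon$, and by the action of $\mathfrak S_3^3$ it contains all eight. Hence $g$ generates $I/I'$.

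Let $\ell$ be $x$ or one of the $s_\epsilon$, and let $\ell',\ell''$ be a pair $s_\eta,s_{\bar\eta}$ not containing $\ell$. The identity
$$\ell\,m(\ell',\ell'')+\ell'm(\ell'',\ell)+\ell''m(\ell,\ell')=0$$
in $I/I'$ shows that $\ell g=0$. Thus $\mathfrak pI\subset I'$.

It remains to see that $g\notin I'$. Decompose $I_3$ by weights, again working modulo $\gamma$. The twelve cubics of the first kind in (8.1) have distinct weights, each with a zero coordinate, and they do not involve $z$. By the proof of 6.2, the coefficients of $z$ in the relations (2.2) span the nine-dimensional space of quadrics through $(P^1)^3$. The weights of this space also have a zero coordinate. So weights with a zero coordinate account for rank at least 21 out of 30.

The eight weights $(\pm1,\pm1,\pm1)$ have equal multiplicities, which must therefore be at most one. Their weight spaces are thus generated by the primitive cubics $s_\epsilon q'-2c_\epsilon$. A product of three of $s_{000},s_{011},s_{101},s_{110}$ has such a weight, so its coefficient in every element of $I_3$ is even. It follows that the product of all four has an even coefficient in every element of $I'$. Its coefficient in $g$ is $-1$, so $g\notin I'$. ∎

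## Literature

[ACT] Allcock, D., Carlson, J., and Toledo, D.: *The complex hyperbolic geometry of the moduli space of cubic surfaces,* J. Algebraic Geom. **11**, 659–724 (2002)

[AF] Allcock, D., and Freitag, E.: *Cubic surfaces and Borcherds products,* Comment. Math. Helv. **77**, 270–296 (2002). Numbering follows arXiv:math/0002066 (February 2000).

[Ar] Armstrong, M. A.: *On the fundamental group of an orbit space,* Proc. Cambridge Philos. Soc. **61**, 639–646 (1965)

[Co] Coble, A. B.: *Point sets and allied Cremona groups III,* Trans. Amer. Math. Soc. **18**, 331–372 (1917)

[CGL] Colombo, E., van Geemen, B., and Looijenga, E.: *Del Pezzo moduli via root systems,* in: Algebra, Arithmetic, and Geometry I, Progr. Math. **269** (2009); arXiv:math/0702442

[DD] Dolgachev, I., and Duncan, A.: *Automorphisms of cubic surfaces in positive characteristic,* Izv. Math. **83** (2019); arXiv:1712.01167

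[EJ] Elsenhans, A.-S., and Jahnel, J.: *Moduli spaces and the inverse Galois problem for cubic surfaces,* Trans. Amer. Math. Soc. **367** (2015); arXiv:1209.5591

[Fr] Freitag, E.: *A graded algebra related to cubic surfaces,* Kyushu J. Math. **56**, 299–312 (2002)

[vG] van Geemen, B.: *A linear system on Naruki's moduli space of marked cubic surfaces,* Internat. J. Math. **13** (2002); arXiv:math/0101161

[HKT] Hacking, P., Keel, S., and Tevelev, J.: *Stable pair, tropical, and log canonical compactifications of moduli spaces of del Pezzo surfaces,* Invent. Math. **178** (2009); arXiv:math/0702505

[HMSV] Howard, B., Millson, J., Snowden, A., and Vakil, R.: *The equations for the moduli space of n points on the line,* Duke Math. J. **146**, 175–226 (2009)

[Na] Naruki, I.: *Cross ratio variety as a moduli space of cubic surfaces,* Proc. London Math. Soc. (3) **45**, 1–30 (1982)

[RSS] Ren, Q., Sam, S. V., and Sturmfels, B.: *Tropicalization of classical moduli spaces,* Math. Comput. Sci. **8** (2014); arXiv:1303.1132

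[Sch] Schenzel, P.: *Über die freien Auflösungen extremaler Cohen-Macaulay-Ringe,* J. Algebra **64**, 93–101 (1980)

[Se] Seshadri, C. S.: *Geometric reductivity over arbitrary base,* Adv. Math. **26**, 225–274 (1977)

[St] Stanley, R. P.: *Hilbert functions of graded algebras,* Adv. Math. **28**, 57–83 (1978)

[Yo] Yoshida, M.: *A $W(E_6)$-equivariant projective embedding of the moduli space of cubic surfaces,* arXiv:math/0002102
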